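\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tp}[1]{\,{}^t\!#1}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\par\noindent}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pf}{Pf}

\title{The optimal version of the fundamental theorem of geometry of alternate matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fundamental theorem of geometry of alternate matrices, proved by Liu in 1966, determines the bijections of a space of alternate matrices that preserve adjacency in both directions. We consider maps between spaces of alternate matrices of arbitrary sizes that preserve adjacency in one direction, with no assumption of injectivity or surjectivity. We show that, over every field, such a map is either standard or degenerate. Standard maps are given by a linear fractional formula, possibly followed by the exceptional symmetry of $4\times4$ matrices. A degenerate map sends the common neighbours of two matrices into a union of two adjacent sets whenever both the matrices and their images are at distance two. A map is standard as soon as it preserves the distances within one octahedron of six matrices. Over a finite field, the range of a non-standard map is a single adjacent set.
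\end{abstract}

\section{Introduction and statement of the main results}

Let $\F$ be a field and $m$ a positive integer. We write $K_m(\F)$ for the space of alternate $m\times m$ matrices over $\F$, that is, of skew-symmetric matrices with zero diagonal. Such matrices have even rank, and we put $\delta(A,B)=\frac12\rank(A-B)$. The matrices $A$ and $B$ are \emph{adjacent} if $\delta(A,B)=1$. A set is \emph{adjacent} if any two distinct members of it are adjacent. An \emph{adjacency preserver} is a map that sends adjacent matrices to adjacent matrices.

Liu's theorem \cite{Liu}, \cite[Chapter 4]{Wan} reads as follows. Let $\F$ be any field, let $m\ge4$, and let $\phi$ be a bijection of $K_m(\F)$ such that $\phi$ and $\phi^{-1}$ preserve adjacency. Then
\begin{equation}\label{liu}
\phi(A)=R+a\,TA^\sigma\tp T,\qquad\text{or}\qquad m=4\ \text{ and }\ \phi(A)=R+a\,T(A^\sigma)^*\tp T .
\end{equation}
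Here $R$ is alternate, $a\ne0$, $T$ is invertible, and $\sigma$ is an automorphism of $\F$ applied entrywise. For an alternate $4\times4$ matrix $Z$, the alternate matrix $Z^*$ is obtained by exchanging the entries $z_{14}$ and $z_{23}$.

This is one of four classical theorems in Hua's geometry of matrices; the others concern rectangular, hermitian and symmetric matrices. An optimal version of such a theorem should assume that adjacency is preserved in one direction only, dispense with bijectivity, and allow matrices of different sizes. Results of this kind were obtained by Huang and \v Semrl \cite{HuS} for complex hermitian matrices and by Legi\v sa \cite{Leg} for real symmetric matrices. Mori and \v Semrl \cite{MoS} treated the related problem for Minkowski spacetime. The rectangular case was studied by \v Semrl \cite{Sem}, who discovered the role of linear fractional maps, and later by Huang and Zhao \cite{HuZ}. De Seguins Pazzis and \v Semrl \cite{PaS} proved that, over a division ring all of whose endomorphisms are surjective, every adjacency preserver between spaces of rectangular matrices is standard or degenerate.

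Less is known for alternate matrices. Huang, Huang and Zhao \cite{HHZ} showed that, for finite $\F$, an adjacency preserver of $K_m(\F)$ into itself is an automorphism or has an adjacent set as its range. We are not aware of a corresponding theorem for any infinite field, or for spaces of different sizes. The purpose of this paper is to prove one for all fields and all sizes. When $\F$ is infinite, we also allow the target space to be defined over a second field $\LL$.

We first describe the standard maps. An \emph{outer map} is a map $j:K_k(\LL)\to K_n(\LL)$ of one of two kinds:
\begin{itemize}
\item $k=n$ and $j$ is the identity;
\item $k=4$ and $j(Z)=TZ^*\tp T$, where $T$ is an $n\times4$ matrix of rank four.
\end{itemize}
Outer maps are linear and preserve rank. An adjacency preserver $\phi:K_m(\F)\to K_n(\LL)$ is \emph{standard} if
\begin{equation}\label{std}
\phi(A)=R+a\,j\bigl(PA^\sigma(I-SA^\sigma)^{-1}\tp P\bigr),\qquad A\in K_m(\F).
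\end{equation}
Here $\sigma:\F\to\LL$ is a field homomorphism, $a\in\LL\setminus\{0\}$, $j$ is an outer map, $R\in K_n(\LL)$, $S\in K_m(\LL)$, and $P$ is a $k\times m$ matrix over $\LL$ of rank at least four. By Section \ref{frac}, such data define an adjacency preserver exactly when, for every $A$ and every $Y$ of rank two in $K_m(\F)$,
\begin{equation}\label{cond}
I-SA^\sigma\ \text{ is invertible and }\ P_AY^\sigma\tp{P_A}\ne0,\quad\text{where }P_A=P(I-A^\sigma S)^{-1}.
\end{equation}

\begin{example}
Let $m,n\ge4$. Choose an endomorphism $\sigma$ of $\mathbb C$ such that $\mathbb C$ has infinite transcendence degree over $\sigma(\mathbb C)$. Take $k=n$, and let the entries of $P$ and those of $S$ above the diagonal be algebraically independent over $\sigma(\mathbb C)$. Each condition in \eqref{cond} asks for the non-vanishing of a rational expression in $(P,S)$ defined over $\sigma(\mathbb C)$. Setting $S=0$ shows that this expression is not identically zero. Hence standard maps $K_m(\mathbb C)\to K_n(\mathbb C)$ with $S\neq0$ exist, even when $n<m$.
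\end{example}

In \cite{PaS}, a map is called degenerate if it sends every unit ball into a union of two adjacent sets. The next example shows that this notion is too narrow for alternate matrices.

\begin{example}\label{wild}
Let $\F=\LL$ be infinite and $m,n\ge4$. We write $x\wedge y=x\tp y-y\tp x$ for columns $x,y$, and $e_i$ for the standard basis vectors. Take a subset $\mathcal T\subset K_m(\F)$ and any adjacency preserver on $\mathcal T$ whose values have the form $u\wedge v$ with $0\ne u\in\langle e_1,e_2\rangle$ and $v\notin\langle e_1,e_2\rangle$. Extend it by an injection of $K_m(\F)\setminus\mathcal T$ into $\F\,e_1\wedge e_2$. The resulting map preserves adjacency.

If no two members of $\mathcal T$ are adjacent, the values on $\mathcal T$ can be chosen freely among the matrices $u\wedge v$ above. In particular, we may fix all the matrices $(e_1+te_2)\wedge(e_3+te_4)$, $t\in\F$. The image of the unit ball around $0$ is then not covered by finitely many adjacent sets. Another choice is to let $\mathcal T=\{e_1\wedge e_3,\ e_2\wedge e_4,\ e_1\wedge e_4,\ e_2\wedge e_3\}$ and to fix these four matrices.
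\end{example}

We therefore replace balls by sets of common neighbours. When $\delta(A,B)=2$, let $N(A,B)$ be the set of matrices adjacent to both $A$ and $B$. An adjacency preserver $\phi$ is \emph{degenerate} if $\phi(N(A,B))$ lies in a union of two adjacent sets whenever
\[
\delta(A,B)=\delta(\phi(A),\phi(B))=2 .
\]
An \emph{octahedron} is a set of six matrices divided into three pairs, such that $\delta=2$ within each pair and matrices from different pairs are adjacent. Our main result is the following.

\begin{theorem}\label{main}
Let $\F$ be an infinite field, $\LL$ any field, $m,n$ positive integers, and $\phi:K_m(\F)\to K_n(\LL)$ an adjacency preserver. Then $\phi$ is either standard or degenerate, and not both. It is standard if and only if it preserves $\delta$ on at least one octahedron.
\end{theorem}

The two particular maps of Example \ref{wild} are degenerate. Indeed, the image of a matrix outside $\mathcal T$ is within distance one of the whole range, and $\mathcal T$ contains no octahedron. The second map shows that one adjacent set would not suffice in the definition, and that an octahedron cannot be replaced by a quadrangle in the theorem.

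\begin{corollary}\label{eas}
Let $\F$ be an infinite field whose endomorphisms are all surjective. An adjacency preserver $K_m(\F)\to K_n(\F)$ that is not degenerate has the form $A\mapsto R+a\,j(PA^\sigma\tp P)$ with $\rank P=m$. In particular $4\le m\le n$, and $j$ is the identity unless $m=4$. If $\F=\mathbb R$, the map is affine.
\end{corollary}

Example \ref{wild} shows that degenerate maps over infinite fields depend on arbitrary functions. Over finite fields they collapse completely.

\begin{theorem}\label{finite}
Let $\F$ be a finite field, $m,n$ positive integers, and $\phi:K_m(\F)\to K_n(\F)$ an adjacency preserver. Then either the range of $\phi$ is an adjacent set, or $\phi$ is standard with $S=0$ and $\rank P=m$.
\end{theorem}

The strategy comes from \cite{PaS}. One follows the action of the map on maximal adjacent sets, finds a smallest block on which it does not collapse, and propagates rigidity by recovering a matrix from its neighbours. We also borrow two devices from that paper: the observation that two adjacent matrices cannot both be sent to $0$, and the counting argument for finite fields. Three matters need new arguments. The two kinds of maximal adjacent sets can be exchanged on a $4\times4$ block. When $\sigma$ is not onto, even a standard map may collapse some blocks, so the induction on the rank in \cite{PaS} is not available. Finally, degeneracy has to be established on the sets $N(A,B)$.

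\section{Notation and basic definitions}

Put $V=\F^m$, with vectors written as columns. The \emph{support} $\supp A$ of a matrix is its column space. For a subspace $U$, we denote by $\Lambda^2U$ the space of alternate matrices supported in $U$. Subspaces of dimension $1$, $2$, $3$ are called \emph{points}, \emph{lines}, \emph{planes}, and we often use the same letter for a nonzero vector and the point it spans. Two lines \emph{meet} if they share a point, and are \emph{skew} otherwise.

An alternate matrix of rank $2r$ is a sum of $r$ alternate matrices of rank two. Hence $\delta$ is the path metric of the adjacency relation, and adjacency preservers do not increase it. Two matrices are \emph{coherent} if they are equal or adjacent. Two matrices of rank two are coherent exactly when their supports meet. Pairwise meeting lines have a common point or lie in a plane. So every adjacent set containing $0$ lies in a \emph{star} $x\wedge V$ or in a \emph{top} $\Lambda^2H$, where $H$ is a plane.

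In $K_4$, the stars and tops are the maximal adjacent sets through $0$. Two distinct ones are of the same kind exactly when their intersection has dimension one. The linear map $Z\mapsto Z^*$ preserves the Pfaffian $z_{12}z_{34}-z_{13}z_{24}+z_{14}z_{23}$, hence the rank, and it sends the star at $e_1$ to a top. It therefore exchanges stars and tops.

Suppose that $\F$ is infinite. A property holds for \emph{generic} $v\in\F^N$ if it holds outside the zero set of some nonzero polynomial over $\F$. Finitely many generic properties can be satisfied simultaneously. If $h$ is a nonzero polynomial over $\LL$, then $h(v^\sigma)\ne0$ for generic $v$; to see this, expand the coefficients of $h$ in a basis of $\LL$ over $\sigma(\F)$.

We use the following form of the fundamental theorem of projective geometry \cite{Fau}. Let $g$ map the points of $\F^m$ to points of $\LL^k$, with range not contained in a line. Suppose that $g$ maps each line either to a single point or injectively into a line. Then there are a field homomorphism $\sigma:\F\to\LL$ and a $k\times m$ matrix $P$ such that $Px^\sigma$ spans $g(x)$ for every $x\ne0$.

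\section{Proof of the main result}

\subsection{Basic results on adjacent matrices}

Let $U$ be four-dimensional. The Pfaffian with respect to a basis of $U$ is a quadratic form $\Pf$ on $\Lambda^2U$, whose zeros are the matrices of rank at most two. Its polar form $\langle\cdot,\cdot\rangle$ is non-degenerate. Two matrices of rank two are orthogonal exactly when their supports meet.

\begin{lemma}\label{interval}
Let $B$ have rank four and support $U$. Then $\omega_B(x,y)=\langle x\wedge y,B\rangle/\Pf B$ is a non-degenerate alternating form on $U$, and
\[
N(0,B)=\{x\wedge y:\ x,y\in U,\ \omega_B(x,y)=1\}.
\]
Thus taking supports is a bijection from $N(0,B)$ onto the set of non-isotropic lines of $U$. If $X\in N(0,B)$ has support $E$, then $B-X$ has support $E^\perp$.
\end{lemma}

\begin{proof}
If $X\in N(0,B)$, then $U\subset\supp X+\supp(B-X)$. Comparing dimensions gives $X\in\Lambda^2U$. For $X\in\Lambda^2U$ of rank two, $\Pf(B-X)=\Pf B-\langle X,B\rangle$, which yields the description of $N(0,B)$. The other assertions are read off in a basis for which $X=e_1\wedge e_2$ and $B-X=e_3\wedge e_4$.
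\end{proof}

A \emph{frame at $A$} is a set of six matrices $A+t_{il}\,x_i\wedge x_l$, $1\le i<l\le4$, where the \emph{vertices} $x_1,\dots,x_4$ are independent and the $t_{il}$ are nonzero. Every frame is an octahedron. If $\F$ is infinite, then $N(0,B)$ contains a frame at $0$, because $U$ has a basis with all $\omega_B(x_i,x_l)\ne0$.

\begin{lemma}\label{frame}
(a) An octahedron consisting of matrices of rank two is a frame at $0$.

(b) At most one nonzero matrix is coherent with all members of a given frame at $0$. If it exists, it has rank four and its support is the span of the vertices.
\end{lemma}

\begin{proof}
(a) The supports in one pair are skew lines $C,D$. The other four supports meet both $C$ and $D$, and two such transversals meet only if they share a point of $C$ or of $D$. So the second pair has supports $\langle c_1,d_1\rangle$, $\langle c_2,d_2\rangle$, where $c_1,c_2$ span $C$ and $d_1,d_2$ span $D$. The third pair must then have supports $\langle c_1,d_2\rangle$, $\langle c_2,d_1\rangle$.

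(b) Let $U$ be the span of the vertices, and let $Y$ be coherent with the frame. It is a common neighbour of two members at distance two, so $Y\in\Lambda^2U$ by Lemma \ref{interval} and a translation. Then $\langle Y,X\rangle=\Pf Y$ for the six members $X$, which form a basis of $\Lambda^2U$. If $\Pf Y=0$, this gives $Y=0$. Otherwise it determines $Y'=Y/\Pf Y$, and hence $Y=Y'/\Pf Y'$.
\end{proof}

\subsection{Fractional maps}\label{frac}

A \emph{fractional map} $\Phi$ is given by the right-hand side of \eqref{std}, with $\rank P\geq4$, on the set of those $A$ for which $I-SA^\sigma$ is invertible. We do not assume \eqref{cond}.

For $Z,S\in K_m(\LL)$ with $I-SZ$ invertible, put $G(Z)=Z(I-SZ)^{-1}=(I-ZS)^{-1}Z$. This matrix is alternate: for $v=(I-SZ)u$ we have
\[
\tp v\,G(Z)v=\tp u\,Zu-\tp{(Zu)}\tp S(Zu)=0 .
\]
If $Z=x\wedge y$, then $ZSZ=-(\tp xSy)Z$. For such a $Z\neq0$, it follows that $I-SZ$ is invertible exactly when $1+\tp xSy\ne0$, and that
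\begin{equation}\label{ranktwo}
G(x\wedge y)=\frac{x\wedge y}{1+\tp xSy}.
\end{equation}

Let $A$ be in the domain of $\Phi$, and put $S_A=(I-SA^\sigma)^{-1}S$, which is again alternate. We have
\begin{align*}
I-S(A+Y)^\sigma&=(I-SA^\sigma)(I-S_AY^\sigma),\\
G(Z')-G(Z)&=(I-ZS)^{-1}(Z'-Z)(I-SZ')^{-1}.
\end{align*}
Hence $A+Y$ is in the domain exactly when $I-S_AY^\sigma$ is invertible, and then
\begin{equation}\label{recentre}
\Phi(A+Y)=\Phi(A)+a\,j\bigl(P_AY^\sigma(I-S_AY^\sigma)^{-1}\tp{P_A}\bigr).
\end{equation}
So a translate of a fractional map by a point of its domain is fractional, with the same $\sigma$, $a$ and $j$. Formulas \eqref{ranktwo} and \eqref{recentre} show that $\Phi$ preserves coherence, and they justify the criterion \eqref{cond}.

We say that $\Phi$ is a \emph{model of $\phi$ at $A$} if $\Phi$ is defined and agrees with $\phi$ at $A$, and also at $A+Y$ for every $Y$ of rank two with $P_AY^\sigma\tp{P_A}\ne0$.

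\subsection{The initial reduction}

From now on $\phi:K_m(\F)\to K_n(\LL)$ is an adjacency preserver. In this subsection the fields are arbitrary.

We call $\phi$ \emph{regular at $A$} if it preserves $\delta$ on some frame at $A$. Given an outer map $j$, we call $\phi$ \emph{$j$-regular at $A$} if
\[
\phi(A+t_{il}\,x_i\wedge x_l)=\phi(A)+j(u_{il}\,y_i\wedge y_l),\qquad 1\le i<l\le4,
\]
for some independent $x_1,\dots,x_4\in V$, some independent $y_1,\dots,y_4\in\LL^k$, and some nonzero scalars $t_{il},u_{il}$.

\begin{lemma}\label{type}
If $\phi$ is regular at $A$, then it is $j$-regular at $A$ for some outer map $j$.
\end{lemma}

\begin{proof}
We may assume that $A=0$ and $\phi(0)=0$. By Lemma \ref{frame}(a), the supports of the six images are the edges of a tetrahedron. For each $i$, the three edges that involve the index $i$ pass through a vertex or lie in a face. Any two of these four triples share exactly one edge, whereas a vertex triple and a face triple share none or two. So all four are of the same kind.

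If they are vertex triples, take for $j$ the identity. If they are face triples, let the columns of $T$ be the four vertices and put $j(Z)=TZ^*\tp T$. Then $j^{-1}$ turns the face triples into vertex triples.
\end{proof}

\begin{lemma}\label{points}
Suppose that $\phi(0)=0$ and that $\phi$ is $j$-regular at $0$. Then every $X$ of rank two satisfies $\phi(X)=j(\psi(X))$ for some $\psi(X)\in K_k(\LL)$ of rank two. Moreover, there is a map $g$ from the points of $V$ to the points of $\LL^k$, whose range contains four independent points, such that
\[
x\in\supp X\quad\Longrightarrow\quad g(x)\in\supp\psi(X).
\]
\end{lemma}

\begin{proof}
The first assertion needs proof only when $j(Z)=TZ^*\tp T$. Let $U'$ be the column space of $T$. The four tops $j(y_i\wedge\LL^4)=\Lambda^2H_i$ correspond to the four faces $H_i$ of a tetrahedron in $U'$. The adjacent set $\phi(x_i\wedge V)$ contains $0$ and a face triple, so it lies in $\Lambda^2H_i$. For any other point $x$, the support of $\phi(x\wedge x_i)$ lies in $H_i$ for each $i$. These four supports have no common point. Hence $\phi(x\wedge V)$ lies in the top of the plane that they span, and this plane is contained in $U'$. Thus all matrices of rank two are mapped into $\Lambda^2U'$, the range of $j$.

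Put $\psi(0)=0$. The adjacent set $\psi(x_i\wedge V)$ contains nonzero multiples of $y_i\wedge y_l$ for all $l\ne i$, so it lies in the star at $y_i$. For any other point $x$, the support of $\psi(x\wedge x_i)$ contains $y_i$ for each $i$. So $\psi(x\wedge V)$ lies in no top, and therefore lies in a star. In each case let $g(x)$ be the centre of the star.
\end{proof}

\subsection{The key lemma}

In the rest of Section 3, the field $\F$ is infinite.

\begin{proposition}\label{key}
Suppose that $\phi(0)=0$ and that $\phi$ is $j$-regular at $0$. Then $\phi$ has a model at $0$ with outer map $j$.
\end{proposition}

\begin{proof}
Let $\psi$ and $g$ be given by Lemma \ref{points}. Note that $g$ maps each line into a line. Lemma \ref{frame}(b) has the following consequence.

\begin{itemize}
\item[(O)] Let $B$ have rank four, and suppose that $N(0,B)$ contains a frame whose vertices have independent images under $g$. Then either $\phi(B)=0$, or $\phi(B)=j(B')$ with $B'$ of rank four. In the second case $\psi(N(0,B))\subset N(0,B')$.
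\end{itemize}

\step{1}{If $g(x_1),\dots,g(x_4)$ are independent, then so are $x_1,\dots,x_4$.}
The points $x_1,x_2,x_3$ are not collinear. If $x_4$ were in their plane, it would lie on a line through $x_3$ and a point $z$ of $\langle x_1,x_2\rangle$. Now $g(z)$ is on the line through $g(x_1)$ and $g(x_2)$, so it differs from $g(x_3)$. Then $g(x_4)$ would be on the line through $g(z)$ and $g(x_3)$, contrary to independence.

\step{2}{The map $g$ is induced by a semilinear map.}
Suppose that $g(x_1)\ne g(x_2)$. We show that $g$ is injective on $C=\langle x_1,x_2\rangle$. Choose $x_3,x_4$ so that the four points $g(x_i)$ are independent, and put $D=\langle x_3,x_4\rangle$. A generic $B\in\Lambda^2(C\oplus D)$ has rank four, satisfies $\omega_B(x_i,x_l)\ne0$ for $i\neq l$, and is such that the pairing $\omega_B:C\times D\to\F$ is non-degenerate. If $B$ has these properties, so does $B+t\,x_1\wedge x_2$ for all but finitely many $t$. These matrices are pairwise adjacent, so $\phi$ sends at most one of them to $0$. We may thus assume that the second case of (O) holds.

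Let $c,c'$ be distinct points of $C$. Choose a point $d$ of $D$ with $\omega_B(c,d)\ne0$ and $\omega_B(c',d)\ne0$. The members of $N(0,B)$ supported on $\langle c,d\rangle$ and $\langle c',d\rangle$ are adjacent. Their images under $\psi$ are distinct members of $N(0,B')$, so they have distinct supports. These supports join $g(d)$ to $g(c)$ and to $g(c')$. Hence $g(c)\ne g(c')$.

By the fundamental theorem of projective geometry, $g$ is induced by a map $f(x)=Px^\sigma$, and $\rank P\ge4$.

We call a family of vectors \emph{free} if its image under $f$ is independent over $\LL$. A subspace is free if it has a free basis, and a matrix is free if its support is. Every free family of at most three vectors can be enlarged. For free $X=x\wedge y$ we may write
\[
\psi(X)=\frac{f(x)\wedge f(y)}{\lambda(X)},\qquad\lambda(X)\in\LL\setminus\{0\}.
\]

\step{3}{The function $\lambda$ is affine on small planes of matrices.}
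Let $x,y,z$ be free, and enlarge this family by a vector $w$. For $t\ne0$, the matrices $B_t=x\wedge y+t\,(y-z)\wedge w$ are free, of rank four and pairwise adjacent. Each of them is adjacent to all the matrices
\[
X_u=(1-u)\,x\wedge y+u\,x\wedge z,\qquad u\in\F.
\]
Choose $t$ with $\phi(B_t)\ne0$. By (O), all the $\psi(X_u)$ lie in one set $N(0,B')$. Lemma \ref{interval} then gives $\lambda(X_u)=\omega_{B'}\bigl(f(x),f((1-u)y+uz)\bigr)$, so that
\[
\lambda(X_u)=(1-\sigma(u))\lambda(X_0)+\sigma(u)\lambda(X_1).
\]

Let $\Pi=x\wedge\langle y,z\rangle$. Since $y,z$ may be replaced by any basis of their span, $\lambda$ is $\sigma$-affine on every affine line of $\Pi$ that misses $0$. Take a triangle in $\Pi$ whose sides miss $0$, and subtract from $\lambda$ the $\sigma$-affine function that agrees with it at the three corners. The difference vanishes on the three sides. Every other nonzero point of $\Pi$ lies on an affine line that misses $0$ and meets the sides in at least two points. So on $\Pi\setminus\{0\}$ the function $\lambda$ is the sum of a constant $\gamma$ and a $\sigma$-semilinear form.

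The constant is determined by the values of $\lambda$ on the nonzero multiples of any one matrix. It is therefore attached to each free line, and it is the same for two lines that span a free plane. Any two free lines $\langle x,y\rangle$ and $\langle x',y'\rangle$ are linked by such steps through $\langle x,v\rangle$, $\langle v,v'\rangle$, $\langle v',x'\rangle$, with $v,v'$ generic. Thus $\gamma$ does not depend on $\Pi$. Moreover $\gamma\ne0$, since otherwise $\psi(tX)=\psi(X)$ for all free $X$ and all $t\ne0$.

For free pairs, put $s(x,y)=\lambda(x\wedge y)/\gamma-1$. This function depends only on $x\wedge y$ and is $\sigma$-homogeneous. It satisfies $s(y,x)=-s(x,y)$, and
\begin{equation}\label{add}
s(x,y+z)=s(x,y)+s(x,z)\quad\text{whenever }x,y,z\text{ is free.}
\end{equation}

\step{4}{The function $s$ extends to an alternating form.}
For $x\ne0$ and arbitrary $y$, choose $w$ with $f(w)\notin\langle f(x),f(y)\rangle$ and set
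\[
\tilde s(x,y)=s(x,y+w)-s(x,w).
\]
If $f(v)\notin\langle f(x),f(y),f(w)\rangle$, then \eqref{add} gives
\[
s(x,y+w)+s(x,v)=s(x,y+w+v)=s(x,y+v)+s(x,w).
\]
This applies to generic $v$, so $\tilde s$ does not depend on $w$. By \eqref{add}, $\tilde s$ extends $s$. Also $\tilde s(x,x)=0$. Put $\tilde s(0,y)=0$.

For generic $w$ we have
\begin{align*}
\tilde s(x,y+z)&=\bigl(s(x,y+z+w)-s(x,z+w)\bigr)+\bigl(s(x,z+w)-s(x,w)\bigr)\\
&=\tilde s(x,y)+\tilde s(x,z).
\end{align*}
Replacing $w$ by $tw$ gives homogeneity, so $\tilde s$ is semilinear in its second variable. Given $y$ and finitely many vectors $x$, a generic $w$ satisfies $\tilde s(x,y)=\tilde s(w,x)-\tilde s(y+w,x)$ for all of them. So $\tilde s$ is semilinear in its first variable too. Hence $\tilde s(x,y)=\tp{(x^\sigma)}Sy^\sigma$ for some $S\in K_m(\LL)$.

With $a=\gamma^{-1}$, we have shown that for every free pair $x,y$,
\begin{equation}\label{local}
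1+\tilde s(x,y)\ne0\quad\text{and}\quad\phi(x\wedge y)=\frac{a\,j(f(x)\wedge f(y))}{1+\tilde s(x,y)} .
\end{equation}
By \eqref{ranktwo}, the data $\sigma,a,j,P,S$ and $R=0$ define a model of $\phi$ at $0$.
\end{proof}

\subsection{From one ball to the whole space}

\begin{proposition}\label{spread}
If $\Phi$ is a model of $\phi$ at $A$, then it is a model of $\phi$ at every matrix adjacent to $A$.
\end{proposition}

\begin{proof}
By \eqref{recentre}, we may assume that $A=0$ and $\phi(0)=\Phi(0)=0$. The word ``free'' refers to $x\mapsto Px^\sigma$, as before. In the first two steps $X$ is a free matrix of rank two, so that $\Phi(X)=\phi(X)$.

\step{1}{For generic $(y,z)$, the maps $\phi$ and $\Phi$ agree at $X+t\,y\wedge z$ for all but finitely many $t$.}
For generic $(y,z)$ and $t\ne0$, the matrix $B=X+t\,y\wedge z$ is free and has rank four. With at most one exceptional value of $t$, it lies in the domain of $\Phi$. In that case $\Phi(B)$ has rank four, because $G(B^\sigma)$ has the same support as $B^\sigma$ and $P$ is injective on that support.

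Take a frame in $N(0,B)$. The maps $\phi$ and $\Phi$ agree on it, and its image is a frame at $0$. Both $\phi(B)$ and $\Phi(B)$ are coherent with this image. By Lemma \ref{frame}(b), $\phi(B)$ equals $\Phi(B)$ or $0$. The second possibility occurs for at most one $t$, since the matrices $B$ are pairwise adjacent.

\step{2}{The map $\Phi$ is a model at $X$.}
Put $f(y)=P_Xy^\sigma$ and $s(y,z)=\tp{(y^\sigma)}S_Xz^\sigma$. Choose generic $x_1,\dots,x_4$, so that the $f(x_i)$ are independent and Step 1 applies to each pair $(x_i,x_l)$. By \eqref{ranktwo} and \eqref{recentre}, $\phi$ is $j$-regular at $X$.

Apply Proposition \ref{key} to $Y\mapsto\phi(X+Y)-\phi(X)$. It yields a formula of type \eqref{local} with the same $j$ and with some data $\sigma',a',f',s'$. For generic $(y,z)$ and infinitely many $t$, we therefore have
\begin{equation}\label{compare}
\frac{a\,\sigma(t)\,f(y)\wedge f(z)}{1+\sigma(t)s(y,z)}=\frac{a'\sigma'(t)\,f'(y)\wedge f'(z)}{1+\sigma'(t)s'(y,z)}\ne0 .
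\end{equation}
For generic $y$, it follows that $f'(y)\in\langle f(y),f(z)\rangle$ for generic $z$. As $\rank P_X\ge4$, this forces $f'(y)=\mu(y)f(y)$ for some scalar $\mu(y)$.

If $\mu$ is defined at $y$, $y'$ and $y+y'$, and $f(y),f(y')$ are independent, then additivity gives $\mu(y)=\mu(y')$. Comparing two given vectors with a generic third one, we see that $\mu$ is constant on a generic set. Such a set generates $V$ additively. Hence $f'=\mu f$, and consequently $\sigma'=\sigma$.

Now \eqref{compare} reads $a(1+\sigma(t)s'(y,z))=a'\mu^2(1+\sigma(t)s(y,z))$ for infinitely many $t$. So $a=a'\mu^2$, and $s'=s$ on generic pairs, hence on all pairs. The formula obtained from Proposition \ref{key} is thus the one given by $\Phi$.

\step{3}{Every matrix of rank two is free.}
Suppose that $X_0=x\wedge y$ has rank two and is not free. After rescaling, we may assume that $X_0$ is in the domain of $\Phi$. Then $\Phi(X_0)=0$ by \eqref{ranktwo}. The vector $Px^\sigma$ is nonzero for generic $x\in V$, and we first suppose that this holds for some $x\in\supp X_0$, which we use in writing $X_0=x\wedge y$. Choose $z$ so that $X=x\wedge z$ is free. The matrix $X_0-X$ has rank two, and $\Phi(X_0)\ne\Phi(X)$. By \eqref{recentre}, $P_X(X_0-X)^\sigma\tp{P_X}\ne0$. Step 2 now gives $\phi(X_0)=\Phi(X_0)=0$, which is impossible because $X_0$ is adjacent to $0$.

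It remains to exclude the case where $Px^\sigma=0$ for all $x\in\supp X_0$. In that case choose $z$ with $Pz^\sigma\ne0$. Then $x\wedge z$ has rank two, is not free, and has a support of the kind just treated. This is again impossible.

Steps 2 and 3 together prove the proposition.
\end{proof}

\subsection{Maps that are not regular}\label{nonreg}

In this subsection we assume that $\phi(0)=0$, that $\phi$ is not regular at $0$, and that $B$ and $\phi(B)$ both have rank four. Denote their supports by $U$ and $U'$.

Let $\cK$ be the set of non-isotropic lines of $(U,\omega_B)$, and let $\cK_x$ be the set of those through a point $x$. For $E\in\cK$, let $X_E$ be the member of $N(0,B)$ with support $E$, and put $\overline E=\supp\phi(X_E)\subset U'$. By Lemma \ref{interval}, distinct members of $\cK$ that meet have distinct images that meet. We call a pair $\{C,D\}\subset\cK$ \emph{split} if $\overline C$ and $\overline D$ are skew. We will often use the following remark.
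\begin{itemize}
\item[(J)] If $E\in\cK$ and $x\notin E\cup E^\perp$, then all but one of the lines joining $x$ to a point of $E$ belong to $\cK$.
\end{itemize}

\begin{lemma}\label{grid}
Let $\{C,D\}$ be split, with $D\ne C^\perp$. Let $\mathcal G$ be the set of members of $\cK$ that meet both $C$ and $D$. Then there is a point of $\overline C\cup\overline D$ that lies on $\overline E$ for every $E\in\mathcal G$.
\end{lemma}

\begin{proof}
Identify $\mathcal G$ with the set of pairs of points $(c,d)\in C\times D$ such that $\omega_B(c,d)\ne0$. Its nonempty rows are indexed by the points $c\notin D^\perp$, and its nonempty columns by the points $d\notin C^\perp$. At most one point of $C$ and one point of $D$ are excluded in this way. By (J), each nonempty row or column lacks just one entry.

In the same way, the images are pairs in the grid $\overline C\times\overline D$. Two distinct members of a grid meet exactly when they share a coordinate. Each row and each column of $\mathcal G$ is thus mapped injectively into a row or a column of the target grid.

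Two rows of $\mathcal G$ are joined by infinitely many disjoint pairs of meeting lines. Between a row and a column of the target, every meeting pair involves their common element. So all rows of $\mathcal G$ are mapped in the same direction, and likewise all columns. If the two directions coincide, then the connectedness of $\mathcal G$ puts its whole image in one row or column, as claimed.

Otherwise the map has the form $(c,d)\mapsto(\alpha(c),\beta(d))$, up to an exchange of the factors. The map $\alpha$ is injective because any two rows meet a common column, and similarly $\beta$ is injective. Choose $c_1\ne c_2$ and $d_1\ne d_2$ so that all four pairs $(c_i,d_l)$ lie in $\mathcal G$. Together with $C$ and $D$, they give a frame at $0$ on which $\phi$ preserves $\delta$. This contradicts our assumption.
\end{proof}

\begin{proposition}\label{two}
The set $\phi(N(0,B))$ lies in a union of two adjacent sets.
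\end{proposition}

\begin{proof}
Suppose first that every split pair has the form $\{E,E^\perp\}$. Divide $\cK$ into two parts so that each pair $\{E,E^\perp\}$ is separated. Each part then has an adjacent set as its image.

So let $\{C,D\}$ be split, with $D\ne C^\perp$. After exchanging $C$ and $D$ if necessary, the point $p$ given by Lemma \ref{grid} lies on $\overline C$. Let $\pi$ be the plane spanned by $p$ and $\overline D$. The images of $\mathcal G$ pass through $p$ and lie in $\pi$. We use two elementary facts about lines.
\begin{itemize}
\item[(a)] A line meeting two distinct lines that pass through $p$ and lie in $\pi$ must itself pass through $p$ or lie in $\pi$.
\item[(b)] Let $M\subset U'$ be a line with $p\notin M$ and $M\not\subset\pi$, and let $e$ join $p$ to $M\cap\pi$. If lines $M_1\ni p$ and $M_2\subset\pi$ meet $M$ and meet each other, then one of them is $e$.
\end{itemize}
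For (b), observe that one of $M_1,M_2$ both passes through $p$ and lies in $\pi$.

\step{1}{Lines that meet $C$ or $D$.}
Let $c$ be a point of $C$ not on $D^\perp$, and let $E\in\cK_c$. Then $E$ meets $C$ and infinitely many members of $\mathcal G\cap\cK_c$. By (a), and because $\overline C\cap\pi=p$, we get $p\in\overline E$. In the same way, if $d$ is a point of $D$ not on $C^\perp$ and $E\in\cK_d$, then $\overline E\subset\pi$.

\step{2}{If $E\notin\{C^\perp,D^\perp\}$, then $p\in\overline E$ or $\overline E\subset\pi$.}
This is clear for $C$ and $D$. Otherwise choose a point $x$ of $E$ outside $C\cup D\cup C^\perp\cup D^\perp$. By (J) and Step 1, infinitely many members of $\cK_x$ have images through $p$, and infinitely many have images in $\pi$. Distinct members of $\cK_x$ have distinct images. If the claim failed, we would contradict (b) with $M=\overline E$.

If the conclusion of Step 2 also holds for $C^\perp$ and $D^\perp$, we are done. The two exceptions are interchanged by exchanging $C$ with $D$ and applying a duality to the lines of $U'$. We may therefore assume that $M=\overline{C^\perp}$ neither passes through $p$ nor lies in $\pi$. Put $r=M\cap\pi$ and $e=\langle p,r\rangle$. Call a point of $C$ \emph{good} if it is not on $D^\perp$, and a point of $C^\perp$ \emph{good} if it is not on $D\cup D^\perp$.

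\step{3}{If $E\notin\{C,C^\perp\}$, then $\overline E\subset\pi$.}
Let $z\in C^\perp$ be good. By (J) and Step 1, some member of $\cK_z$ has an image that lies in $\pi$ and differs from $e$. By Step 2 and (b), every member of $\cK_z\setminus\{C^\perp\}$ then has its image in $\pi$. These images meet $M$, so they pass through $r$.

For $E\notin\{C,C^\perp\}$, we can choose such a $z$ outside $E\cup E^\perp$. Then (J), and (a) with $r$ in place of $p$, show that $r\in\overline E$ or $\overline E\subset\pi$.

Combining this with Step 1, we see that for every good $c\in C$, the images of $\cK_c\setminus\{C\}$ pass through $p$ and lie in $\pi$. Choosing $c$ outside $E\cup E^\perp$, we find in the same way that $p\in\overline E$ or $\overline E\subset\pi$. Since the line through $p$ and $r$ lies in $\pi$, the claim follows.

\step{4}{The lines $\overline C$ and $M$ meet.}
Suppose that they are skew. Let $c\in C$ and $z\in C^\perp$ be good. We claim that a matrix $Y$ of rank two that is coherent with $\phi(X_E)$ for all $E\in\cK_c\cup\cK_z$ has support $e$. Indeed, its support meets $\overline C$ and $M$, so it lies in $U'$. By (a) and the proof of Step 3, it passes through $p$ and through $r$. In particular, $\phi$ sends every matrix with support $\langle c,z\rangle$ to a matrix with support $e$.

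Fix good $c$ and $z$, and put $B_t=B+t\,c\wedge z$ for $t\ne0$. As $\omega_B(c,z)=0$, we have $\Pf B_t=\Pf B$. Choose a good point $c_1\ne c$ of $C$, and distinct good points $z_1,z_2\ne z$ of $C^\perp$. The lines $\langle c_1,z_i\rangle$ are isotropic for $\omega_B$ and skew to $\langle c,z\rangle$, so they are non-isotropic for $\omega_{B_t}$. They support two adjacent members of $N(0,B_t)$, whose images are distinct and both have support $e$. By Lemma \ref{interval}, $\phi(B_t)$ cannot have rank four. As it is adjacent to $\phi(B)$, it has rank two and belongs to $N(0,\phi(B))$.

For $E\in\cK_c\cup\cK_z$, the line $E^\perp$ meets the isotropic line $\langle c,z\rangle$. So $B_t-X_E=(B-X_E)+t\,c\wedge z$ has rank at most two. By the claim, $\phi(B_t)$ has support $e$. Since $N(0,\phi(B))$ has at most one member with a given support, $\phi(B_t)$ does not depend on $t$. This is impossible, because the $B_t$ are pairwise adjacent.

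By Steps 3 and 4, $\phi(N(0,B))$ lies in the union of the adjacent sets $\Lambda^2\pi$ and $\{\phi(X_C),\phi(X_{C^\perp})\}$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\phi$ is regular at some matrix. After translations, we may take this matrix and its image to be $0$. Lemma \ref{type} and Proposition \ref{key} provide a model $\Phi$ at $0$. By Proposition \ref{spread} and connectedness, $\Phi$ is a model everywhere. So $\Phi$ is defined on all of $K_m(\F)$ and equals $\phi$. By \eqref{recentre}, undoing the translations keeps the form \eqref{std}, so $\phi$ is standard. If $\phi$ is nowhere regular, then Proposition \ref{two}, applied to its translates, shows that $\phi$ is degenerate.

Now let $\phi$ be standard, and choose a free matrix $B$ of rank four. Then $\delta(\phi(0),\phi(B))=2$, and $\phi$ preserves $\delta$ on $N(0,B)$. This set contains a frame, so $\phi$ preserves $\delta$ on an octahedron. It also contains three matrices with pairwise skew supports, so $\phi$ is not degenerate.

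Finally, suppose that $\phi$ preserves $\delta$ on an octahedron. We may assume that one of its pairs is $\{0,B\}$ and that $\phi(0)=0$. If $\phi$ were not regular at $0$, we could use the notation of Section \ref{nonreg}. The second pair would give a split pair $\{C,D\}$, and the third a split pair inside $\mathcal G$. In particular $\mathcal G\neq\emptyset$, so $D\ne C^\perp$. This contradicts Lemma \ref{grid}. Hence $\phi$ is regular at $0$, and it is standard.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eas}]
Here $\sigma$ is onto. If $S\ne0$, then $\tp{(x^\sigma)}Sy^\sigma=-1$ for some $x,y$, and $I-S(x\wedge y)^\sigma$ is singular. If $\rank P<m$, then $Px^\sigma=0$ for some $x\ne0$, and $\phi$ is constant on the star at $x$. Both are impossible. The last assertion holds because the identity is the only endomorphism of $\mathbb R$.
\end{proof}

\section{Adjacency preservers over finite fields}

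We now prove Theorem \ref{finite}. Let $\F$ have $q$ elements, and let $\phi:K_m(\F)\to K_n(\F)$ be an adjacency preserver whose range is not an adjacent set.

\subsection{The key result}

Let $B$ have rank four. Exactly $q^2$ non-isotropic lines of $(\supp B,\omega_B)$ pass through a given point, and exactly $q^2$ lie in a given plane. Hence an adjacent subset of $N(0,B)$ has at most $q^2$ elements.

\begin{proposition}\label{disttwo}
We have $m\ge4$, and $\phi$ maps every pair at distance two to a pair at distance two.
\end{proposition}

\begin{proof}
\step{1}{The assertion holds for one pair.}
Among the pairs whose images are not coherent, choose one at minimal distance $r$. Then $r\ge2$. After translations and a change of basis, the pair consists of $0$ and $B=\sum_{i=1}^re_{2i-1}\wedge e_{2i}$, and $\phi(0)=0$. The matrices
\[
B-e_1\wedge(e_2+z),\qquad z\in\langle e_3,\dots,e_{2r}\rangle,
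\]
form an adjacent set of $q^{2r-2}$ elements. They have rank $2r-2$ and are adjacent to $B$. By minimality, their images are coherent with $0$. Hence $\phi(B)$ has rank four, and these images form an adjacent subset of $N(0,\phi(B))$ with $q^{2r-2}$ elements. Therefore $r=2$, and in particular $m\ge4$.

\step{2}{It holds for all pairs containing $0$.}
Suppose that $B$ and $\phi(B)$ have rank four, and let $x$ be a point of $\supp B$. By Lemma \ref{interval}, the adjacent set $B+x\wedge V$ contains $q^2$ matrices of rank two. Its image is an adjacent set containing $\phi(B)$. That image does not contain $0$ and has at most $q^2$ members of rank two. Since $\phi$ is injective on $B+x\wedge V$, every member of rank four is mapped to a matrix of rank four.

Writing $B=x_1\wedge x_2+x_3\wedge x_4$, we may thus replace any one of the $x_i$ by another vector, provided that the four vectors stay independent. By the exchange lemma and Gaussian elimination, such replacements link any two independent quadruples. So $\phi$ maps all matrices of rank four to matrices of rank four.

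\step{3}{It holds for all pairs.}
Step 2 and a translation show that if one pair at distance two containing $A$ keeps its distance, then so do all such pairs. It remains to see that the matrices of rank four generate $K_m(\F)$ additively. This follows from the identity
\[
x\wedge y=\bigl(x\wedge(u+y)+y\wedge w\bigr)-\bigl(x\wedge u+y\wedge w\bigr),
\]
applied to independent vectors $x,y,u,w$.
\end{proof}

\subsection{Completing the proof}

By Proposition \ref{disttwo}, $\phi$ preserves $\delta$ on every unit ball, and so it is regular everywhere. Fix $A$, and apply Lemmas \ref{type} and \ref{points} to $X\mapsto\phi(A+X)-\phi(A)$. Any two distinct points lie on two skew lines, whose images are again skew. Hence the resulting map $g$ is injective.

Since $g$ maps lines into lines, it is induced by a map $x\mapsto Px^\sigma$. As $\F$ is finite, $\sigma$ is onto and $\rank P=m$. If $j$ is not the identity, this forces $m=4$. In both cases there is an $m$-dimensional subspace $W_A\subset\F^n$ such that the unit ball around $A$ is mapped into $\phi(A)+\Lambda^2W_A$. By counting, it is mapped onto the unit ball around $\phi(A)$ in that space.

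Let $A'$ be adjacent to $A$. The common neighbours of $A$ and $A'$ are mapped onto the common neighbours of $\phi(A)$ and $\phi(A')$ in $\phi(A)+\Lambda^2W_A$. The supports of the differences of these matrices span $W_A$. By symmetry they also span $W_{A'}$. Hence $W_A=W$ does not depend on $A$.

It follows that $\phi$ maps $K_m(\F)$ into $\phi(0)+\Lambda^2W$, and maps unit balls onto unit balls of that space. It is therefore surjective onto that space, hence bijective, and its inverse preserves adjacency. Identifying $\Lambda^2W$ with $K_m(\F)$ and applying Liu's theorem \eqref{liu}, we obtain \eqref{std} with $S=0$ and $\rank P=m$. This proves Theorem \ref{finite}. \qed

\begin{thebibliography}{99}

\bibitem{Fau} C.-A. Faure, An elementary proof of the fundamental theorem of projective geometry, \emph{Geom. Dedicata} \textbf{90} (2002), 145--151.

\bibitem{HHZ} L.-P. Huang, J.-Q. Huang and K. Zhao, On endomorphisms of alternating forms graph, \emph{Discrete Math.} \textbf{338} (2015), 110--121.

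\bibitem{HuZ} L.-P. Huang and K. Zhao, Graph homomorphisms on rectangular matrices over division rings I, II, arXiv:1701.07324 and arXiv:1702.05703.

\bibitem{HuS} W.-l. Huang and P. \v Semrl, Adjacency preserving maps on hermitian matrices, \emph{Canad. J. Math.} \textbf{60} (2008), 1050--1066.

\bibitem{Leg} P. Legi\v sa, Adjacency preserving mappings on real symmetric matrices, \emph{Math. Commun.} \textbf{16} (2011), 419--432.

\bibitem{Liu} M.-L. Liu, Geometry of alternate matrices, \emph{Acta Math. Sinica} \textbf{16} (1966), 104--135.

\bibitem{MoS} M. Mori and P. \v Semrl, Optimal version of the fundamental theorem of chronogeometry, arXiv:2406.18874.

\bibitem{PaS} C. de Seguins Pazzis and P. \v Semrl, Hua's fundamental theorem of geometry of rectangular matrices over EAS division rings, arXiv:1402.4790.

\bibitem{Sem} P. \v Semrl, The optimal version of Hua's fundamental theorem of geometry of rectangular matrices, \emph{Mem. Amer. Math. Soc.} \textbf{232} (2014), no. 1089.

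\bibitem{Wan} Z.-X. Wan, \emph{Geometry of Matrices}, World Scientific, Singapore, 1996.

\end{thebibliography}

\end{document}
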